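\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\epsilon}
\newcommand{\m}{\mathbf m}
\newcommand{\e}{\mathbf e}
\newcommand{\ii}{\mathrm i}
\newcommand{\cE}{\mathcal E}
\newcommand{\cX}{\mathcal X}
\newcommand{\cA}{\mathcal A}

\begin{document}
\title{Asymptotic formulas for $n$ inclusion particles\\ and the law of the condensing density field}
\author{Claude}
\date{Autonomous unpublished manuscript}
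\maketitle

\begin{abstract}
We study an arbitrary number $n$ of particles of the symmetric inclusion process on $\Z$, with finite-range jumps, in the condensation regime. We prove a \emph{local limit theorem}: the transition probabilities are asymptotically given by an explicit Bethe ansatz integral, also at configurations where several particles share a site. We then obtain the \emph{scaling limit} in path space, which consists of independent, uniform sticky, or coalescing Brownian motions. The sticky limit was previously known for two particles.

Through self-duality this has two consequences for the system with many particles. First, the density field converges in law to the Howitt--Warren measure-valued process with uniform characteristic measure. So far only its mean and variance had been identified. Second, the positions and masses of the piles formed during coarsening converge to the atoms of that process.
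\end{abstract}

\section{Introduction}

The symmetric inclusion process (SIP) is a self-dual system of attracting random walkers \cite{gkr,grv10}. Its correlation functions of order $n$ are governed by $n$ dual particles. When the diffusion parameter $k$ is small, the attraction dominates and the particles condense into piles. On a fixed finite graph the motion of these piles is well understood \cite{grv13,bdg}. On $\Z$, observed at spatial scale $\eps^{-1}$, the critical case is $k\asymp\eps$. There the piles both merge and break up.

Carinci, Giardin\`a and Redig \cite{cgr} solved the dynamics of two nearest-neighbor particles. They deduced that the critical scaling limit is a pair of sticky Brownian motions, and they computed the limiting variance of the density field. Ayala, Carinci and Redig \cite{acr} treated the difference of two particles with finite-range jumps by Mosco convergence. For many particles, Kim and Landim \cite{kl} recently proved that finitely many condensates on a torus converge to coalescing Brownian motions, when $k$ is far below the critical scale.

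Two particles do not determine the critical limit. Howitt and Warren \cite{hw} constructed a consistent family of sticky Brownian motions for every finite measure on $[0,1]$. This measure describes how clusters split, and the two-point motion only sees its total mass. To find the law of the density field one therefore needs all numbers of dual particles.

In this paper we solve the $n$-particle problem in the scaling limit, for every $n$ and every symmetric irreducible kernel of finite range. Theorem \ref{thm:formula} gives an explicit asymptotic formula for the transition probabilities. The formula is the Bethe ansatz kernel found by Brockington and Warren \cite{bw} for sticky Brownian motions with \emph{uniform} splitting measure. No integrability of the lattice system is used. Theorem \ref{thm:scaling} extends the three scaling limits of \cite{cgr} from two to $n$ particles, and from finite-dimensional distributions to path space.

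We then turn to the system with many particles. Theorem \ref{thm:field} identifies the limit of the density field as a measure-valued process. It applies to general initial data, including every homogeneous product measure with finite mean. Theorem \ref{thm:piles} shows that each atom of the limit comes from a pile on a single lattice site, and so describes the coarsening process.

\section{Model definitions and results}

\subsection{The setting}

\begin{condition}[Jump kernel]\label{cond}
The function $p:\Z\to[0,\infty)$ is symmetric, $p(0)=0$, and $p(r)=0$ for $|r|>R$. Its support generates $\Z$, and $\sum_r r^2p(r)=1$.
\end{condition}

\begin{definition}[Generator]
For $\theta\ge0$, the inclusion process $\{\eta(t):t\ge0\}$ has generator
\begin{equation}\label{gen}
\mathcal Lf(\eta)=\sum_{i,j\in\Z}p(j-i)\,\eta_i(1+\theta\eta_j)\,[f(\eta-\delta_i+\delta_j)-f(\eta)].
\end{equation}
\end{definition}

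Up to a constant time change this is SIP$(k)$ with $k=1/\theta$. The choice $p(\pm1)=\frac12$ gives the reference process of \cite{cgr}. Throughout, Condition \ref{cond} holds, $\eps\in(0,1]$ is a scaling parameter, and $\theta=\theta_\eps$ satisfies
\[
\lim_{\eps\to0}\eps\theta_\eps=\gamma\in[0,\infty].
\]
Following \cite{cgr}, we call $\gamma=0$ the \emph{reflected regime}, $0<\gamma<\infty$ the \emph{sticky regime}, and $\gamma=\infty$ the \emph{absorbed regime}. The stickiness parameter used there is $\gamma/\sqrt2$.

\subsection{The $n$-particle process}

Let $W_n=\{x\in\R^n:x_1\ge\dots\ge x_n\}$ and $W_n^\eps=W_n\cap\eps\Z^n$, and let $|\cdot|$ be the maximum norm. Start \eqref{gen} with $n$ particles. Let $X^\eps(t)\in W_n^\eps$ be the vector of their ordered positions at time $\eps^{-2}t$, multiplied by $\eps$. We write $L_\eps$ and $P_t^\eps$ for its generator and semigroup. Functions on $W_n$ are identified with symmetric functions on $\R^n$ when convenient.

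Let $\m=(m_1,\dots,m_\ell)$ be a composition of $n$. The letter $\ell$ always denotes its length. Define $\iota_\m:W_\ell\to W_n$ by repeating the coordinate $z_a$ exactly $m_a$ times, and put $g_\m=g\circ\iota_\m$. Every $x\in W_n$ equals $\iota_\m z$ for a unique $\m$ and a unique $z$ with distinct coordinates. We then say that $x$ has \emph{type} $\m$, and we call its groups of equal coordinates \emph{blocks}. The process $X^\eps$ is reversible for
\[
\mu_\eps(x)=\eps^n\prod_{a=1}^\ell w(m_a),\qquad w(m)=\frac1{m!}\prod_{j=0}^{m-1}(1+j\theta),
\]
where $\m$ is the type of $x$. In the sticky regime $\mu_\eps$ converges vaguely to the measure $\mu$ given by
\[
\int F\,d\mu=\sum_\m\kappa_\m\int_{W_\ell}F_\m(z)\,dz,\qquad \kappa_\m=\frac{\gamma^{n-\ell}}{m_1\cdots m_\ell}.
\]

\subsection{The limiting processes}

For $0<\gamma<\infty$, let $(B_1,\dots,B_n)$ be the solution of the Howitt--Warren martingale problem \cite{hw} with zero drift and characteristic measure $(2\gamma)^{-1}dq$ on $[0,1]$. These are the \emph{uniform sticky Brownian motions}. For $\gamma=0$ take independent Brownian motions, and for $\gamma=\infty$ coalescing ones. In each case we have a consistent family of Feller processes, and each $B_i$ is a standard Brownian motion. Let $Y$ be the ordered process and $P_t$ its semigroup.

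We use the following result, in which the parameter $\theta$ of \cite{bw} is our $1/\gamma$.

\begin{theorem}[Brockington--Warren \cite{bw}]\label{thm:bw}
Let $0<\gamma<\infty$, $t>0$ and $x\in W_n$. If $Y(0)=x$, then $Y(t)$ has law $h_t(x,y)\mu(dy)$, where
\begin{equation}\label{bethe}
h_t(x,y)=\frac1{(2\pi)^n}\int_{\R^n}e^{-t\,k\cdot k/2}\sum_{\sigma\in S_n}A_\sigma(k)\,e^{\ii(k_\sigma\cdot x-k\cdot y)}\,dk .
\end{equation}
Here $k_\sigma=(k_{\sigma(1)},\dots,k_{\sigma(n)})$ and
\[
A_\sigma(k)=\prod_{i<j:\ \sigma(i)>\sigma(j)}S(k_{\sigma(i)},k_{\sigma(j)}),\qquad S(a,b)=\frac{\ii(a-b)+\gamma ab}{\ii(a-b)-\gamma ab}.
\]
\end{theorem}

Each of the three families is the family of $n$-point motions of a stochastic flow of kernels $(K_{s,t})$ \cite{lr,hw,sss}. For a measure $\rho_0$ on $\R$ put
\begin{equation}\label{hwp}
\rho_t=\int\rho_0(dx)\,K_{0,t}(x,\cdot).
\end{equation}
For $\gamma=0$ this solves the heat equation, and for $\gamma=\infty$ it is mass carried by the Arratia flow. For $0<\gamma<\infty$ it is the \emph{Howitt--Warren process}. The only property we need is that, for symmetric $F\ge0$,
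\begin{equation}\label{limdual}
\E\big[\rho_{s+t}^{\otimes n}(F)\,\big|\,\rho_r,\ r\le s\big]=\rho_s^{\otimes n}(P_tF).
\end{equation}

\subsection{Duality}

We use self-duality in the form known as \emph{consistency} \cite{cgr2}. Let $x_1(t),x_2(t),\dots$ be the rescaled positions in a system with finitely many particles. For every bounded symmetric function $F$ of $n$ variables,
\begin{equation}\label{cons}
\E\sum_{i_1,\dots,i_n\text{ distinct}}F(x_{i_1}(t),\dots,x_{i_n}(t))=\sum_{i_1,\dots,i_n\text{ distinct}}P^\eps_tF(x_{i_1}(0),\dots,x_{i_n}(0)).
\end{equation}
This can be checked on the generator. Besides independent jumps, each pair $\{i,j\}$ has the moves ``$i$ jumps onto $j$'' and ``$j$ jumps onto $i$'', at equal rates. On the terms containing exactly one of $i,j$, these two moves cancel. In particular, for $n=1$ the generator maps $\sum_i\psi(x_i)$ to $\sum_i\cA_\eps\psi(x_i)$, where
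\begin{equation}\label{one}
\cA_\eps\psi(y)=\eps^{-2}\sum_rp(r)[\psi(y+\eps r)-\psi(y)].
\end{equation}

\subsection{Main results}

\subsubsection{Asymptotic solution of the $n$-particle dynamics}

In the sticky regime we set $\omega=\sqrt\eps+|\eps\theta_\eps-\gamma|$.

\begin{theorem}[Transition probabilities of $n$ particles]\label{thm:formula}
Let $0<\gamma<\infty$ and $n\ge1$.
\begin{itemize}
\item[(a)] Let $t>0$, and let $x_\eps,y_\eps\in W_n^\eps$ converge to $x,y\in W_n$. Then, with $h_t$ as in \eqref{bethe},
\[
\PP_{x_\eps}\big(X^\eps(t)=y_\eps\big)=\mu_\eps(y_\eps)\,\big(h_t(x,y)+o(1)\big).
\]
\item[(b)] Let $F$ be Lipschitz with compact support and let $T>0$. There is $C$ such that, for small $\eps$,
\[
\sup_{t\le T}\ \sup_{x\in W_n^\eps}|P_t^\eps F(x)-P_tF(x)|\le C\omega^{\beta},\qquad\beta=\frac2{(n+2)(2n+5)}.
\]
\end{itemize}
\end{theorem}

\begin{remark}[Order of the probabilities]
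If $y_\eps$ has type $\m$, then $\mu_\eps(y_\eps)\sim\kappa_\m\eps^\ell$. Thus one formula describes all patterns of piles, although their probabilities have different orders. The starting configuration is arbitrary. The exponent $\beta$ has not been optimized.
\end{remark}

\subsubsection{Scaling limits}

\begin{theorem}[Scaling limits of $n$ particles]\label{thm:scaling}
Let $\gamma\in[0,\infty]$ and $n\ge1$. If $X^\eps(0)=x_\eps\to x\in W_n$, then $X^\eps$ converges in law, in $D([0,\infty),W_n)$, to $Y$ started from $x$.
\end{theorem}

\subsubsection{The density field}

Let $N=N_\eps\to\infty$ be any normalization, and define
\[
\cX^\eps_t=\frac1N\sum_{i\in\Z}\eta_i(\eps^{-2}t)\,\delta_{\eps i}.
\]
Let $\mathcal M$ be the space of Radon measures on $\R$ with the vague topology. For $\zeta\in\mathcal M$ put $\|\zeta\|_*=\int(1+x^2)^{-1}\zeta(dx)$.

Infinite initial configurations with $\|\cX_0^\eps\|_*<\infty$ are allowed. For these, the process is understood as any weak limit point in $D([0,\infty),\mathbb N^\Z)$, as $L\to\infty$, of the processes started from $\eta\mathbf 1_{[-L,L]}$. Such limit points exist; see Section \ref{sec:inf}.

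\begin{theorem}[Law of the density field]\label{thm:field}
Let $\gamma\in[0,\infty]$. Take deterministic initial configurations with $\cX_0^\eps\to\rho_0$ vaguely and $\sup_\eps\|\cX_0^\eps\|_*<\infty$. Then $\cX^\eps$ converges in law, in $D([0,\infty),\mathcal M)$, to a continuous version of the process \eqref{hwp}.
\end{theorem}

\begin{remark}[Homogeneous product measures]
Let the $\eta_i(0)$ be i.i.d.\ with mean $\bar\rho\in(0,\infty)$, and take $N=\eps^{-1}$. By the strong law of large numbers, the hypotheses hold for almost every configuration, with $\rho_0=\bar\rho\,dx$. In the sticky regime the fluctuation field studied in \cite{cgr,acr} therefore converges to $\rho_t-\bar\rho\,dx$. This limit is not Gaussian, since $\rho_t$ is nonnegative and random. All its moments are explicit by \eqref{limdual} and \eqref{bethe}.
\end{remark}

\subsubsection{Coarsening}

For $\zeta\in\mathcal M$ let $\Pi(\zeta)=\sum_{x:\,\zeta(\{x\})>0}\delta_{(x,\zeta(\{x\}))}$. Thus $\Pi(\cX_t^\eps)$ lists the occupied sites together with their rescaled occupation numbers. The map $\Pi$ is not continuous, so the next result does not follow from the previous one.

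\begin{theorem}[Positions and masses of the piles]\label{thm:piles}
Under the hypotheses of Theorem \ref{thm:field}, for each $t>0$ the pair $(\cX^\eps,\Pi(\cX^\eps_t))$ converges in law to $(\rho,\Pi(\rho_t))$. The second component carries the vague topology of measures on $\R\times(0,\infty)$.
\end{theorem}

Howitt--Warren processes are purely atomic at fixed positive times \cite{sss}. In the sticky regime, therefore, the piles of size of order $N$ carry all of the limiting mass.

\subsection{Discussion}

\paragraph{Two particles.} For $n=2$ and $p(\pm1)=\frac12$, Theorem \ref{thm:scaling} is the path-space version of the scaling theorem of \cite{cgr}. As a check on constants, start $Y$ on the diagonal. Then \eqref{bethe} gives $\int_0^\infty e^{-\lambda t}\PP(Y_1(t)=Y_2(t))\,dt=\gamma/(2\sqrt\lambda+\gamma\lambda)$, in agreement with their local time formula.

\paragraph{The two extreme regimes.} For fixed $\theta$, convergence of $n$ particles to independent Brownian motions is known; see \cite{ay,adz}. Our argument for $\gamma=0$ uses the same reduction to two particles as \cite{adz}. Kim and Landim \cite{kl} work with nearest-neighbor jumps on a torus of size $\eps^{-1}$, with order $\eps^{-1}$ particles in finitely many condensates. They assume $k\eps^{-3}\log\eps^{-1}\to0$. On $\Z$, our theorems give the coalescing limit as soon as $k\eps^{-1}\to0$, and they show that this threshold is sharp. The results of \cite{kl} also control the exact microscopic configuration, and they are not implied by ours.

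\paragraph{Other approximations of sticky flows.} The uniform sticky flow was constructed on the circle by Le Jan and Raimond \cite{lr2}. Le Jan and Lemaire \cite{ll} obtained it from random walks in a Beta random environment, using reversibility. General random environments are treated in \cite{hw,sss}, and exact formulas for the uniform flow also appear in \cite{br}. In those approximations the particles are conditionally independent given the environment. Our proof uses no such representation.

\paragraph{Origin of the tools.} The formula \eqref{bethe} and the boundary identities of Lemma \ref{lem:bethe} are due to \cite{bw}. Dirichlet forms were used for two inclusion particles in \cite{acr}. The fact that a pile crosses a bond through nearly equal conductances underlies the capacity estimates of \cite{bdg}. Lemma \ref{lem:nash} uses Nash's method \cite{nash}, and Section \ref{sec:piles} follows the idea of the weak atomic topology \cite{ek}. The main new step is Proposition \ref{prop:green}.

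\paragraph{What is not covered.} The two-particle formula of \cite{cgr} is exact at fixed lattice spacing, and it allows $\theta<0$ and certain asymmetries. Ours is asymptotic, and it concerns symmetric jumps with $\theta\ge0$. We do not address the universality, conjectured in \cite{cgr}, for condensing systems without duality.

\subsection{Organization of the paper}

Theorem \ref{thm:formula} is proved in Section \ref{sec3} and Theorem \ref{thm:scaling} in Section \ref{sec4}. Section \ref{sec5} combines them with duality to prove Theorems \ref{thm:field} and \ref{thm:piles}.

\section{The $n$-particle dynamics: proof of Theorem \ref{thm:formula}}\label{sec3}

\subsection{Outline of the proof}

Inclusion jumps are faster than free jumps by a factor $\theta$, so we compare the two dynamics through their Dirichlet forms. We take a smooth solution of the limiting backward equation, provided by \eqref{bethe}. We evaluate it after collapsing nearby particles to their center of mass. A discrete Green formula shows that the resulting function almost solves the lattice equation, and this gives convergence in $L^2(\mu_\eps)$. A heat kernel bound turns this into uniform convergence. Compactness then gives the local limit theorem.

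\subsection{Displacement of the particles}

\begin{lemma}[Displacement bound]\label{lem:disp}
There are $C,c>0$, depending only on $n$ and $p$, such that for all $\theta\ge0$, $x\in W_n^\eps$ and $t,\delta>0$,
\[
\PP_x\Big(\sup_{s\le t}|X^\eps(s)-x|>\delta\Big)\le C\exp\Big(-\frac{c\,\delta}{\sqrt t+\eps}\Big).
\]
In particular, for Lipschitz $F$,
\begin{equation}\label{lip}
\|P_t^\eps F-F\|_\infty\le C\,\mathrm{Lip}(F)\,(\sqrt t+\eps).
\end{equation}
\end{lemma}

\begin{proof}
Put $\lambda=(\sqrt t+\eps)^{-1}$ and $\psi(y)=\min_j\cosh(\lambda(y-x_j))$. Since $\lambda\eps\le1$, each function in the minimum satisfies $\cA_\eps f\le C\lambda^2f$, and hence so does $\psi$. By \eqref{one}, the process $e^{-C\lambda^2s}\sum_i\psi(X_i^\eps(s))$ is a nonnegative supermartingale started from $n$. Since $\lambda^2t\le1$, the probability that some particle reaches distance $b$ from the set $\{x_1,\dots,x_n\}$ by time $t$ is at most $Ce^{-\lambda b}$.

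Each ordered coordinate has jumps of size at most $R\eps$. Outside the above event it therefore stays in one connected component of the $(b+R\eps)$-neighborhood of that set. So it moves by at most $2n(b+R\eps)$. Take $b=\delta/(2n)-R\eps$. If $b\le0$ the claim is trivial for $C$ large.
\end{proof}

\subsection{The Dirichlet form}

For the rest of this section $0<\gamma<\infty$ and $\eps$ is small. Constants may depend on $n$, $p$ and $\gamma$, but not on $\eps$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_q$ for the inner product and the norms relative to $\mu_\eps$.

Since $w(m)=(1+O(\eps))\,\theta^{m-1}/m$ for $1\le m\le n$, we have
\begin{equation}\label{mass}
\mu_\eps(x)=(1+O(\omega))\,\kappa_\m\eps^\ell\qquad\text{for $x$ of type $\m$}.
\end{equation}

An \emph{edge} is a pair $e=\{\xi+\delta_i,\xi+\delta_j\}$, where $\xi$ has $n-1$ particles and $p(j-i)>0$. We call $i$ and $j$ its \emph{active sites}. Using $(m+1)w(m+1)=(1+m\theta)w(m)$, we find
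\[
\cE(f,g):=-\langle L_\eps f,g\rangle=\sum_ec(e)\,\nabla_ef\,\nabla_eg,\qquad
c(e)=\eps^{n-2}p(j-i)(1+\theta\xi_i)(1+\theta\xi_j)\prod_{l\in\Z}w(\xi_l).
\]
Here $\nabla_e$ is the difference along $e$. We write $\cE(g)=\cE(g,g)$. For fixed $\eps$ the rates are bounded, so $L_\eps$ and $\cE$ are bounded on $L^2(\mu_\eps)$.

Regard the particles on the two active sites as one block, of size $m_a=\xi_i+\xi_j+1$. Together with the other occupied sites this gives $\ell=\ell(e)$ blocks, of sizes $m_1,\dots,m_\ell$. For $0\le m<n$ we have $(1+m\theta)w(m)=(1+O(\eps))\theta^m$. Hence
\begin{equation}\label{conduct}
c(e)=(1+O(\omega))\,p(j-i)\,m_a\,\kappa_\m\,\eps^{\ell-2}.
\end{equation}
To leading order this does not depend on how the block is divided between $i$ and $j$.

Let $\e_a$ be the unit vectors of $\R^\ell$. Put $\nabla_aG(z)=G(z+\eps\e_a)-G(z)$ and $W^\eps_{\ell,a}=\{z\in W_\ell^\eps:z+\eps\e_a\in W_\ell^\eps\}$.

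\begin{lemma}[Moving a pile]\label{lem:move}
For every $\m$, every $a\le\ell$ and $q\in\{1,2\}$,
\[
\eps^\ell\sum_{z\in W_\ell^\eps}|g_\m(z)|^q\le C\|g\|_q^q,\qquad
\eps^{\ell-2}\sum_{z\in W^\eps_{\ell,a}}(\nabla_ag_\m(z))^2\le C\,\cE(g).
\]
Let $G_\m$ be the symmetric extension of $g_\m$ to $\eps\Z^\ell$. The same bounds hold for $G_\m$, with sums over $\eps\Z^\ell$.
\end{lemma}

\begin{proof}
The point $\iota_\m z$ has at most $\ell$ blocks, so $\mu_\eps(\iota_\m z)\ge c\eps^\ell$ by \eqref{mass}. This gives the first bound.

For the second, fix a path from $0$ to $1$ in $\Z$ with steps in the support of $p$. Move the $m_a$ particles of block $a$ from $z_a$ to $z_a+\eps$ along a translate of this path. Move them one at a time, and let all of them complete a step before the next step begins. The other particles occupy at most $\ell-1$ sites. Thus every edge used has $\ell(e)\le\ell$, and so $c(e)\ge c\eps^{\ell-2}$ by \eqref{conduct}. The resulting path of configurations has bounded length and stays within $O(\eps)$ of $\iota_\m z$. Each edge is therefore used by boundedly many $z$, and the Cauchy--Schwarz inequality gives the bound.

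Finally, raising one coordinate of $z\in\eps\Z^\ell$ by $\eps$ raises exactly one coordinate of its ordered version by $\eps$. This gives the statement for $G_\m$.
\end{proof}

Let $h^\eps_t(x,y)=\PP_x(X^\eps(t)=y)/\mu_\eps(y)$. This kernel is symmetric.

\begin{lemma}[Heat kernel bound]\label{lem:nash}
For all $x,y\in W_n^\eps$ and $t>0$,
\[
h_t^\eps(x,y)+\|h^\eps_t(x,\cdot)\|_2^2+t\,\cE(h_t^\eps(x,\cdot))\le C(1+t^{-n/2}).
\]
\end{lemma}

\begin{proof}
Let $G$ be a function on $\eps\Z^\ell$ and let $0<\delta\le1$. Splitting Plancherel's identity at frequency $1/\delta$ gives
\[
\eps^\ell\sum G^2\le C\delta^2\eps^{\ell-2}\sum_a\sum(\nabla_aG)^2+C\delta^{-\ell}\Big(\eps^\ell\sum|G|\Big)^2.
\]
Apply this to each $G_\m$ and sum over $\m$. By \eqref{mass} and Lemma \ref{lem:move},
\[
\|g\|_2^2\le C_0\big(\delta^2\cE(g)+\delta^{-n}\|g\|_1^2\big).
\]
Take $g=h_t^\eps(x,\cdot)$ and $f(t)=\|g\|_2^2$. Then $\|g\|_1=1$ and $f'=-2\cE(g)$. As long as $f\ge2C_0$, the choice $\delta=(2C_0/f)^{1/n}$ gives $f'\le-cf^{1+2/n}$. Since $f$ is nonincreasing, $f(t)\le C(1+t^{-n/2})$.

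The pointwise bound follows from $h_t^\eps(x,y)=\langle h^\eps_{t/2}(x,\cdot),h^\eps_{t/2}(y,\cdot)\rangle$. The spectral theorem gives $\cE(h^\eps_t(x,\cdot))\le f(t/2)/t$.
\end{proof}

\subsection{Smooth solutions of the limiting equation}

Write $\|u\|_H$ for the norm of the Sobolev space $H^{n+4}(\R^n)$. Let $\mathcal D$ be the set of smooth functions $u$ on $\R^n$, not necessarily symmetric, with $\|u\|_H<\infty$ and
\begin{equation}\label{bc}
\gamma\,\partial_j\partial_{j+1}u=(\partial_{j+1}-\partial_j)u\quad\text{on }\{x_j=x_{j+1}\},\qquad1\le j<n.
\end{equation}
The boundary identities in the next lemma are from \cite{bw}. We include their short proofs.

\begin{lemma}[Boundary conditions]\label{lem:bethe}\leavevmode
\begin{itemize}
\item[(a)] Let $F$ be Lipschitz with compact support, and put $u_t(x)=\int h_t(x,y)F(y)\mu(dy)$ for $x\in\R^n$ and $t>0$. Then $u_t\in\mathcal D$ and $u_t=P_tF$ on $W_n$. Moreover $\partial_tu_t=\frac12\Delta u_t$ in $H^{n+4}$, and $\|u_t\|_H\le C_F(1+t^{-n-2})$.
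\item[(b)] Let $u\in\mathcal D$. Suppose that $m$ consecutive coordinates of $x$ are equal, and relabel them $1,\dots,m$. Then, at $x$,
\begin{equation}\label{block}
\frac12\Big(\sum_{i=1}^m\partial_i\Big)^2u+\frac1{2\gamma}\sum_{j=1}^{m-1}\frac m{j(m-j)}\Big(\sum_{i=1}^j\partial_i-\sum_{i=j+1}^m\partial_i\Big)u=\frac12\sum_{i=1}^m\partial_i^2u.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(a) We have $|A_\sigma|=1$ and $A_\sigma(-k)=\overline{A_\sigma(k)}$ almost everywhere. So $u_t$ is real, and its Fourier transform is $e^{-t\,k\cdot k/2}$ times a bounded function that does not depend on $t$. This gives the smoothness, the heat equation and the norm bound. The identity $u_t=P_tF$ is Theorem \ref{thm:bw}.

To check \eqref{bc}, pair each $\sigma$ satisfying $\sigma(j)<\sigma(j+1)$ with the permutation $\sigma'$ obtained by exchanging these two values. Put $a=k_{\sigma(j)}$ and $b=k_{\sigma(j+1)}$, so that $A_{\sigma'}=S(b,a)A_\sigma$. On $\{x_j=x_{j+1}\}$ the two exponentials coincide. The operator $\gamma\partial_j\partial_{j+1}-\partial_{j+1}+\partial_j$ multiplies them by $-\gamma ab-\ii(b-a)$ and $-\gamma ab+\ii(b-a)$ respectively. The two terms cancel by the definition of $S$.

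(b) We first show, by induction on $j-i$, that
\begin{equation}\label{bcij}
(j-i)\gamma\,\partial_i\partial_ju=(\partial_j-\partial_i)u\quad\text{on }\{x_i=\dots=x_j\}.
\end{equation}
The case $j-i=1$ is \eqref{bc}. Let $i<l<j$. Differentiate the identity for $(i,l)$ in $x_j$, and the identity for $(l,j)$ in $x_i$. Both are tangential derivatives. Eliminating $\partial_i\partial_l\partial_ju$ gives
\[
(j-i)\,\partial_i\partial_ju=(l-i)\,\partial_i\partial_lu+(j-l)\,\partial_l\partial_ju,
\]
and \eqref{bcij} follows from the induction hypothesis.

Put $H_j=\sum_{l=1}^j1/l$. By \eqref{bcij},
\[
\sum_{i<j}\partial_i\partial_ju=\gamma^{-1}\sum_i(H_{i-1}-H_{m-i})\,\partial_iu.
\]
Since $\frac m{j(m-j)}=\frac1j+\frac1{m-j}$, the coefficient of $\partial_iu$ in the second term of \eqref{block} is $\gamma^{-1}(H_{m-i}-H_{i-1})$. These contributions cancel.
\end{proof}

\subsection{A discrete Green formula}

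Given $x\in W_n^\eps$, cut its coordinates into groups at every gap $x_i-x_{i+1}>R\eps$. Replace each coordinate by the mean of its group, and call the result $\Phi(x)\in W_n$. Then $|\Phi(x)-x|\le nR\eps$. We set $Iu=u\circ\Phi$.

\begin{proposition}[Green formula]\label{prop:green}
For $u\in\mathcal D$ and $g\in L^2(\mu_\eps)$,
\begin{equation}\label{green}
\Big|\cE(Iu,g)+\frac12\langle I\Delta u,g\rangle\Big|\le C\omega\,\|u\|_H\big(\|g\|_2+\cE(g)^{1/2}\big).
\end{equation}
\end{proposition}

\begin{proof}
Let $U(x)$ be the supremum of $|\partial^\alpha u(y)|$ over $|\alpha|\le3$ and $|y-x|\le1$. By Sobolev embedding, the suprema of $U^2$ over the unit cubes of $\R^n$ sum to at most $C\|u\|_H^2$. Hence, if $\Lambda$ has $O(\eps^{-d})$ points in each unit cube,
\begin{equation}\label{count}
\sum_{x\in\Lambda}U(x)^2\le C\eps^{-d}\|u\|_H^2.
\end{equation}
In particular $\|Iu\|_2+\|I\Delta u\|_2\le C\|u\|_H$. By density we may assume that $g$ has finite support.

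Call a quantity \emph{negligible} if it is bounded by the right side of \eqref{green}, and write $\approx$ for equality up to negligible terms. Call a subset of $W_\ell^\eps$ \emph{thin} if it lies within distance $O(\eps)$ of the boundary of $W_\ell$. A thin set has $O(\eps^{1-\ell})$ points per unit cube. By the Cauchy--Schwarz inequality, \eqref{count} and Lemma \ref{lem:move}, the sums
\begin{equation}\label{negl}
\eps^\ell\sum_{z\in W_\ell^\eps}b(z)\,U_\m(z)\,|g_\m(z)|,\qquad
\eps^{\ell-1}\sum_{z\in W^\eps_{\ell,a}}b(z)\,U_\m(z)\,|\nabla_ag_\m(z)|
\end{equation}
are negligible in two cases: when $b=O(\omega)$, and when $b$ is bounded and supported on a thin set.

\smallskip\noindent\textbf{Step 1: bad edges.}
An edge $e$ involves $\ell(e)+1$ sites, namely the two active sites and the other occupied ones. Call $e$ \emph{good} if the active sites are the only pair among these at lattice distance at most $R$. Otherwise call it \emph{bad}.

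A bad edge has two different close pairs. So there are $O(\eps^{1-\ell})$ bad edges with $\ell(e)=\ell$ in each unit cube. Every edge satisfies $|\nabla_eIu|\le C\eps\,U(x)$, where $x$ is one of its endpoints. By \eqref{conduct} and \eqref{count},
\[
\sum_{e\text{ bad}}c(e)(\nabla_eIu)^2\le C\sum_{\ell\le n}\eps^{\ell-2}\,\eps^2\,\eps^{1-\ell}\|u\|_H^2\le C\eps\|u\|_H^2.
\]
By the Cauchy--Schwarz inequality, the contribution of the bad edges to $\cE(Iu,g)$ is negligible.

\smallskip\noindent\textbf{Step 2: good edges.}
The good edges split into disjoint chains indexed by $(\m,a,r,z)$. Here $r>0$, $p(r)>0$, and $z$ ranges over a set $Z_{\m,a,r}\subset W_\ell^\eps$ whose complement is thin. The chain is $x^0,\dots,x^{m_a}$, where $x^j$ is obtained from $\iota_\m z$ by moving $j$ particles from $z_a$ to $z_a+\eps r$. Along the chain,
\[
\Phi(x^j)=\iota_\m\Big(z+\frac{j\eps r}{m_a}\e_a\Big).
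\]
Let $e=\{x^{j-1},x^j\}$. Taylor's formula and \eqref{conduct} give
\[
c(e)\,[Iu(x^j)-Iu(x^{j-1})]=\kappa_\m\,p(r)\,r\,\eps^{\ell-1}\partial_au_\m(z)+O\big(\omega\eps^{\ell-1}U_\m(z)\big).
\]
The error term, multiplied by $\nabla_eg$ and summed over the good edges, is negligible. This follows from \eqref{count} and $c(e)\ge c\eps^{\ell-2}$.

The main term does not depend on $j$. Hence the increments of $g$ along the chain telescope to
\[
g_\m(z+\eps r\e_a)-g_\m(z)=\sum_{l=0}^{r-1}\nabla_ag_\m(z+l\eps\e_a).
\]
In the $l$-th term, replace $\partial_au_\m(z)$ by $\partial_au_\m(z+l\eps\e_a)$. The points $z+l\eps\e_a$ fill $W^\eps_{\ell,a}$ except for a thin set, which we add. Both changes are negligible by \eqref{negl}. Since $\sum_{r>0}r^2p(r)=\frac12$, we obtain
\begin{equation}\label{step2}
\cE(Iu,g)\approx\frac12\sum_\m\kappa_\m\eps^{\ell-1}\sum_{a=1}^\ell\ \sum_{z\in W^\eps_{\ell,a}}\partial_au_\m(z)\,\nabla_ag_\m(z).
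\end{equation}

\smallskip\noindent\textbf{Step 3: summation by parts.}
Fix all coordinates except $z_a$. This coordinate ranges between $A=z_{a+1}$ and $B=z_{a-1}$, with $z_0=\infty$ and $z_{\ell+1}=-\infty$. Apply the identity
\[
\sum_{y=A}^{B-\eps}\psi(y)[G(y+\eps)-G(y)]=\psi(B)G(B)-\psi(A)G(A)-\sum_{y=A+\eps}^B[\psi(y)-\psi(y-\eps)]G(y)
\]
with $\psi=\partial_au_\m$ and $G=g_\m$. Terms at infinity vanish. Using Taylor's formula and \eqref{negl} once more,
\begin{equation}\label{step3}
\begin{split}
\cE(Iu,g)\approx{}&-\frac12\sum_\m\kappa_\m\eps^\ell\sum_{z\in W_\ell^\eps}(\Delta u_\m)\,g_\m\\
&-\frac12\sum_\m\kappa_\m\eps^{\ell-1}\sum_{a=1}^{\ell-1}\ \sum_{z\in W_\ell^\eps:\ z_a=z_{a+1}}(\partial_au_\m-\partial_{a+1}u_\m)\,g_\m .
\end{split}
\end{equation}

\smallskip\noindent\textbf{Step 4: cancellation of the boundary terms.}
The face $\{z_a=z_{a+1}\}$ is the chamber $W^\eps_{\ell-1}$ of the composition obtained by merging blocks $a$ and $a+1$. From each chamber in \eqref{step3}, of either kind, discard the points of that chamber with repeated coordinates. These sets are thin, so the error is negligible by \eqref{negl}.

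A point $x$ of type $\m$ now occurs once in the first line of \eqref{step3}. It occurs in the second line once for each way of cutting one of its blocks, of size $m$, into an upper part of size $j$ and a lower part of size $m-j$. Such a cut increases the length by one and multiplies $\kappa_\m$ by $m/(\gamma j(m-j))$.

Therefore the coefficient of $g(x)$ is $-\kappa_\m\eps^\ell$ times the sum, over the blocks of $x$, of the left side of \eqref{block}. By Lemma \ref{lem:bethe}(b), this sum equals $\frac12\Delta u(x)$. Finally, replace $\kappa_\m\eps^\ell$ by $\mu_\eps(x)$, and $\Delta u$ by $I\Delta u$. These errors are negligible by \eqref{mass} and \eqref{negl}.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{thm:formula}}

\textbf{Part (b).}
Constants may now depend on $F$ and $T$. Let $u_t$ be as in Lemma \ref{lem:bethe} and let $0<\delta\le1$. Put $M=\delta^{-n-2}$ and
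\[
f_t=P^\eps_tIu_\delta-Iu_{t+\delta}.
\]
Then $f_0=0$ and $\|u_{t+\delta}\|_H\le CM$. By Proposition \ref{prop:green},
\begin{align*}
\frac12\frac d{dt}\|f_t\|_2^2&=-\cE(f_t)-\cE(Iu_{t+\delta},f_t)-\frac12\langle I\Delta u_{t+\delta},f_t\rangle\\
&\le-\cE(f_t)+CM\omega\big(\|f_t\|_2+\cE(f_t)^{1/2}\big)\le\|f_t\|_2^2+CM^2\omega^2.
\end{align*}
Gronwall's lemma gives $\|f_t\|_2\le CM\omega$ for $t\le T$.

By Sobolev embedding, $u_{t+\delta}$ is Lipschitz in space and time with constant $CM$. Thus \eqref{lip} gives, for $s\le1$,
\begin{equation}\label{short}
\|P_s^\eps Iu_{t+\delta}-Iu_{t+s+\delta}\|_\infty\le CM(\sqrt s+\eps).
\end{equation}
The function inside this norm is $f_{t+s}-P_s^\eps f_t$. Also $\|P_s^\eps f_t\|_\infty\le Cs^{-n/4}\|f_t\|_2$, by Lemma \ref{lem:nash}. Hence, for $0<s\le1$,
\[
\sup_{t\le T}\|f_t\|_\infty\le CM\big(s^{-n/4}\omega+\sqrt s+\eps\big).
\]
For times smaller than $s$ we have used \eqref{short} with $t=0$.

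The $B_i$ are Brownian motions and ordering is $1$-Lipschitz, so $\|P_\delta F-F\|_\infty\le C\sqrt\delta$. Altogether,
\[
\sup_{t\le T}\|P^\eps_tF-P_tF\|_\infty\le C\sqrt\delta+C\delta^{-n-2}\big(s^{-n/4}\omega+\sqrt s+\eps\big).
\]
Choose $s=\omega^{4/(n+2)}$ and $\delta=s^{1/(2n+5)}$. Since $\eps\le\omega^2\le\sqrt s$, the right side is at most $C\sqrt\delta=C\omega^\beta$.

\medskip\noindent\textbf{Part (a).}
By (b), uniform approximation, and the continuity of $P_tF$,
\begin{equation}\label{semi}
P_t^\eps F(x_\eps)\to P_tF(x)\qquad\text{for all }F\in C_c(W_n),\ t>0\text{ and }x_\eps\to x.
\end{equation}
Let $g^\eps=h_t^\eps(x_\eps,\cdot)$. View the symmetric extension $G^\eps_\m$ of $g^\eps_\m$ as a step function on $\R^\ell$, constant on lattice cubes. By Lemmas \ref{lem:move} and \ref{lem:nash}, these functions are bounded in $L^2\cap L^\infty$ and satisfy
\[
\|G^\eps_\m(\cdot+v)-G^\eps_\m\|_{L^2(\R^\ell)}\le C(|v|+\eps).
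\]
By the Kolmogorov--Riesz theorem, every sequence $\eps\to0$ has a subsequence along which $G_\m^\eps\to G_\m$ in $L^2_{\rm loc}$ for all $\m$. By \eqref{mass} and \eqref{semi}, for $F\in C_c(W_n)$,
\[
\sum_\m\kappa_\m\int_{W_\ell}G_\m F_\m\,dz=\lim\langle g^\eps,F\rangle=\int h_t(x,y)F(y)\,\mu(dy).
\]
The two measures represented here are thus equal. Restricting them to the points of type $\m$ gives $G_\m=h_t(x,\iota_\m\cdot)$ almost everywhere on $W_\ell$. So the convergence on $W_\ell$ holds without passing to a subsequence. The same is true with $y_\eps$ in place of $x_\eps$. Consequently
\[
h^\eps_{2t}(x_\eps,y_\eps)=\langle h_t^\eps(x_\eps,\cdot),h_t^\eps(y_\eps,\cdot)\rangle\longrightarrow J(x,y):=\int h_t(x,z)h_t(y,z)\,\mu(dz).
\]
Here the contribution of large $|z|$ is uniformly small, by the pointwise bound of Lemma \ref{lem:nash} and by Lemma \ref{lem:disp}.

This holds for all approximating sequences. Hence $J$ is continuous and the convergence is locally uniform. Applying \eqref{semi} at time $2t$ shows that $J(x,\cdot)=h_{2t}(x,\cdot)$ $\mu$-almost everywhere. Both functions are continuous and $\mu$ has full support, so they agree everywhere. \qed

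\section{Scaling limits: proof of Theorem \ref{thm:scaling}}\label{sec4}

We first treat the sticky regime, and then derive the two limiting cases from estimates on two particles.

\subsection{Tightness and the sticky regime}

In every regime, Lemma \ref{lem:disp} and the strong Markov property verify Aldous's criterion \cite[Theorem 16.11]{kal}. So $X^\eps$ is tight. Its jumps have size at most $R\eps$, and hence all limit points are continuous.

Suppose that \eqref{semi} holds. It is then a statement of weak convergence of transition kernels along every convergent sequence of starting points. By the Markov property and induction on the number of times, the finite-dimensional distributions converge. It therefore suffices to prove \eqref{semi}. For $0<\gamma<\infty$ this was done in Section \ref{sec3}.

\subsection{Two-particle estimates}

Let $D(s)$ be the unscaled difference of two labeled particles. It jumps from $d$ to $d+r$ at rate $2p(r)$, and from $d$ to $0$ at the additional rate $2\theta p(d)$. It is reversible for $\nu(d)=1+\theta\mathbf 1_{d=0}$.

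\begin{lemma}[Difference process]\label{lem:two}
For all $\theta\ge0$, $s>0$, $d\in\Z$ and $y\ne0$,
\[
\PP_d(D(s)=y)\le Cs^{-1/2},\qquad\PP_0(D(s)=y)\le(1+\theta)^{-1},
\]
where $C$ depends only on $p$.
\end{lemma}

\begin{proof}
The second bound follows from reversibility. For the first, let $q_s$ be the transition density relative to $\nu$, and let $\cE_D$ be the Dirichlet form. For $d\in\Z$ and $\lambda>0$,
\[
\int_0^\infty e^{-\lambda s}q_s(d,d)\,ds=\sup_g\Big\{2g(d)-\lambda\sum\nu g^2-\cE_D(g)\Big\}.
\]
Both $\nu$ and $\cE_D$ increase with $\theta$, so the supremum is largest at $\theta=0$. In that case Fourier transformation bounds it by $C\lambda^{-1/2}$.

Since $q_s(d,d)$ is nonincreasing in $s$, the choice $\lambda=1/s$ gives $q_s(d,d)\le Cs^{-1/2}$. Finally, for $y\ne0$ we have $\PP_d(D(s)=y)=q_s(d,y)\le\sqrt{q_s(d,d)q_s(y,y)}$.
\end{proof}

\subsection{Limiting cases}

\subsubsection{The reflected regime: $\gamma=0$}

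It suffices to prove \eqref{semi} for symmetric $F\in C_c^\infty(\R^n)$. Then $u_t=P_tF=e^{t\Delta/2}F$ is symmetric, and its derivatives are bounded uniformly in $t$.

Consider a pair of particles at $a$ and $b$, and let $v$ be $u_t$ as a function of these two coordinates. The inclusion jumps of the pair contribute
\[
\theta\eps^{-2}p\big((a-b)/\eps\big)\,[v(a,a)+v(b,b)-v(a,b)-v(b,a)]
\]
to $L_\eps u_t$. The bracket is $O(|a-b|^2)$. Therefore
\[
\big|L_\eps u_t(x)-\tfrac12\Delta u_t(x)\big|\le C\eps+C\theta\,\#\{i<j:0<|x_i-x_j|\le R\eps\}.
\]
Dynkin's formula, \eqref{cons} for pairs, and Lemma \ref{lem:two} give
\[
\|P^\eps_tF-P_tF\|_\infty\le C\eps t+C\theta\int_0^t\eps s^{-1/2}\,ds\longrightarrow0.
\]

\subsubsection{The absorbed regime: $\gamma=\infty$}

We first show that, if $D(0)=o(\eps^{-1})$, then $\eps D(\eps^{-2}t)\to0$ in probability. Suppose that $D(0)=0$. By Lemmas \ref{lem:disp} and \ref{lem:two}, for all $A>0$ and uniformly in $s\le t$,
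\[
\PP_0\big(D(\eps^{-2}s)\ne0\big)\le\frac{2A}{\eps(1+\theta)}+Ce^{-cA}.
\]
This vanishes as $\eps\to0$ and then $A\to\infty$.

For general $D(0)=o(\eps^{-1})$, the hitting time of $0$ is stochastically smaller than for the walk with $\theta=0$. By Donsker's theorem, that walk enters $[-R,R]$ in a time that is $o(\eps^{-2})$ in probability. By recurrence and irreducibility, it then hits $0$ after a further time that is tight. The strong Markov property proves the claim.

We now prove the theorem by induction on the number $\ell$ of distinct coordinates of $x$.

Let $\ell=1$. By the claim and \eqref{cons}, $X_1^\eps(t)-X_n^\eps(t)\to0$ in probability for each $t$. So all coordinates of a limit point coincide. Pass to the limit in the martingales $\sum_i\psi(X_i^\eps(t))-\int_0^t\sum_i\cA_\eps\psi(X_i^\eps(s))\,ds$, with $\psi\in C_c^\infty(\R)$. This shows that the common coordinate is a Brownian motion.

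Let $\ell>1$, and group the particles according to their limiting initial positions. Let $\tau_\eps$ be the first time at which two different groups come within distance $R\eps$. Up to time $\tau_\eps$ the system can be coupled to agree with $\ell$ independent inclusion processes. By the case $\ell=1$, these converge to independent Brownian motions. By Skorokhod's representation we may assume that the convergence is almost sure and locally uniform.

Let $\tau<\infty$ be the first meeting time of the Brownian motions. Uniform convergence gives $\liminf\tau_\eps\ge\tau$. The two motions that meet exchange their order immediately after $\tau$, and lattice jumps have size at most $R\eps$. Hence $\tau_\eps\to\tau$.

It follows that $X^\eps(\tau_\eps)$ converges to a point with $\ell-1$ distinct coordinates. By the strong Markov property and the induction hypothesis, the process after $\tau_\eps$ converges to ordered coalescing Brownian motions started from that point. The concatenation of the two limiting pieces is $Y$. \qed

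\section{Applications of duality}\label{sec5}

In the first three subsections the initial configurations are finite for each $\eps$. We may assume $N\ge1$. For a field $\zeta=N^{-1}\sum_i\delta_{x_i}$ write
\[
\zeta^{(n)}(F)=N^{-n}\sum_{i_1,\dots,i_n\text{ distinct}}F(x_{i_1},\dots,x_{i_n}).
\]
With this notation \eqref{cons} reads
\begin{equation}\label{cons2}
\E\,(\cX^\eps_t)^{(n)}(F)=(\cX_0^\eps)^{(n)}(P_t^\eps F).
\end{equation}

\subsection{Time-dependent moments}

Call a family of symmetric functions $F_\eps$ on $\eps\Z^n$ \emph{admissible with limit $F$} if it has two properties: $|F_\eps(x)|\le Ce^{-c|x|}$ for some $C,c>0$ independent of $\eps$, and $F_\eps(x_\eps)\to F(x)$ whenever $x_\eps\to x$. We use three facts.

\begin{itemize}
\item[(i)] If $F_\eps$ is admissible with limit $F$, then $P_t^\eps F_\eps$ is admissible with limit $P_tF$. The convergence follows from Theorem \ref{thm:scaling}. The decay follows from Lemma \ref{lem:disp} with $\delta=|x|/2$.

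\item[(ii)] Let $\phi\in C_c(\R)$, and let $\odot$ denote the symmetrized tensor product. Then
\[
\zeta^{(n)}(F)\,\zeta(\phi)=\zeta^{(n+1)}(F\odot\phi)+N^{-1}\zeta^{(n)}\Big(F\sum_{i\le n}\phi(x_i)\Big).
\]
Both operations on $F$ preserve admissibility.

\item[(iii)] If $F_\eps$ is admissible with limit $F$, then $(\cX_0^\eps)^{(n)}(F_\eps)\to\rho_0^{\otimes n}(F)$. Indeed, $e^{-c|x|}=o\big(\prod_i(1+x_i^2)^{-1}\big)$ as $|x|\to\infty$. So the tails are uniformly small, and the terms with a repeated index contribute $O(N^{-1})$. Vague convergence handles the remaining part.
\end{itemize}

Fix $0\le t_1\le\dots\le t_l$ and $\phi_1,\dots,\phi_l\in C_c(\R)$. We compute $\E\prod_j\cX^\eps_{t_j}(\phi_j)$ by conditioning backwards in time, using \eqref{cons2} and (ii) alternately. The result is $(\cX_0^\eps)^{(l)}(F_\eps)$, with
\[
F_\eps=P^\eps_{t_1}\big(\phi_1\odot P^\eps_{t_2-t_1}(\phi_2\odot\cdots P^\eps_{t_l-t_{l-1}}\phi_l)\big),
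\]
plus finitely many admissible terms that each carry a factor $N^{-1}$ or a higher power of it. By (i), (iii) and \eqref{limdual},
\begin{equation}\label{moments}
\E\prod_j\cX^\eps_{t_j}(\phi_j)\longrightarrow\E\prod_j\rho_{t_j}(\phi_j).
\end{equation}

These moments determine the limiting law. Indeed, $\|\rho_0\|_*<\infty$ by vague convergence, and each $B_i$ is a Brownian motion. For $t>0$, H\"older's inequality and \eqref{limdual} give
\[
\E\,\rho_t([-A,A])^n\le\Big(\int\exp\Big(-\frac{(|x|-A)_+^2}{2tn}\Big)\rho_0(dx)\Big)^n\le\big(C_{A,t}\,n\,\|\rho_0\|_*\big)^n.
\]
So the vector $(\rho_{t_j}(\phi_j))_j$ has exponential moments in a neighborhood of the origin. By the method of moments, \eqref{moments} implies convergence of the finite-dimensional distributions.

\subsection{Convergence of the density field}

\begin{proof}[Proof of Theorem \ref{thm:field}]
It remains to prove tightness. The function $v(x)=(1+x^2)^{-1}$ satisfies $\cA_\eps v\le Cv$. Thus $e^{-Ct}\|\cX^\eps_t\|_*$ is a supermartingale, and
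\begin{equation}\label{contain}
\PP\Big(\sup_{t\le T}\|\cX_t^\eps\|_*>A\Big)\le e^{CT}\|\cX^\eps_0\|_*/A.
\end{equation}

Let $F$ be Lipschitz with compact support and let $s\le1$. Use \eqref{lip} near the support of $F$, and Lemma \ref{lem:disp} away from it. This gives $|P_s^\eps F-F|(x)\le C(\sqrt s+\eps)e^{-c|x|}$.

Now let $\phi\in C_c^\infty(\R)$ and start from a field $\zeta$. By (ii) and \eqref{cons2},
\begin{align*}
\E\big(\cX_s^\eps(\phi)-\zeta(\phi)\big)^2
&=\zeta^{(2)}\big((P_s^\eps-1)\phi^{\otimes2}\big)+N^{-1}\zeta\big((P_s^\eps-1)\phi^2\big)-2\zeta(\phi)\,\zeta\big((P_s^\eps-1)\phi\big)\\
&\le C(\sqrt s+\eps)(1+\|\zeta\|_*)^2.
\end{align*}
Together with \eqref{contain} and the strong Markov property, this verifies Aldous's criterion for $\cX^\eps(\phi)$. By \eqref{contain} and uniform approximation, tightness extends to all $\phi\in C_c(\R)$. Hence $\cX^\eps$ is tight in $D([0,\infty),\mathcal M)$, by \cite[Theorem 16.27]{kal}.

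The jumps of $\cX^\eps(\phi)$ are at most $2\|\phi\|_\infty/N$, so the limit points are continuous. By the previous subsection they have the finite-dimensional distributions of $\rho$.
\end{proof}

\subsection{Convergence of the piles}\label{sec:piles}

\begin{proof}[Proof of Theorem \ref{thm:piles}]
Let $\psi$ be Lipschitz, with compact support in $[-A,A]\times(0,\infty)$. Put $\tilde\psi(x,s)=\psi(x,s)/s$ for $s>0$ and $\tilde\psi(x,0)=0$. Then $\tilde\psi$ is Lipschitz, and
\[
\Pi(\zeta)(\psi)=\int\tilde\psi\big(x,\zeta(\{x\})\big)\,\zeta(dx).
\]
For $0<\delta\le1$ define
\[
T_\delta(\zeta)=\int\tilde\psi\Big(x,\int\big(1-|x-y|/\delta\big)_+\,\zeta(dy)\Big)\zeta(dx).
\]
This functional is vaguely continuous. Let $F_\delta$ be the indicator of $\{(x,y)\in[-A-1,A+1]^2:0<|x-y|\le\delta\}$. Then
\begin{equation}\label{atoms}
|T_\delta(\zeta)-\Pi(\zeta)(\psi)|\le C\zeta^{\otimes2}(F_\delta).
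\end{equation}
For every $\zeta\in\mathcal M$ the right side tends to zero as $\delta\to0$.

Fix $t>0$. Summing the first bound of Lemma \ref{lem:two} over $0<|y|\le\delta/\eps$ gives $P_t^\eps F_\delta\le C\delta$. Lemma \ref{lem:disp} gives $P_t^\eps F_\delta(x)\le Ce^{-c|x|}$. Hence $P_t^\eps F_\delta(x)\le C\sqrt\delta\,e^{-c|x|/2}$. Since $F_\delta$ vanishes on the diagonal, \eqref{cons2} yields
\[
\sup_\eps\E\,(\cX_t^\eps)^{\otimes2}(F_\delta)\le C\sqrt\delta.
\]
For fixed $\delta$, Theorem \ref{thm:field} shows that $(\cX^\eps,T_\delta(\cX_t^\eps))$ converges in law to $(\rho,T_\delta(\rho_t))$. By \eqref{atoms} and the last display, we may let $\delta\to0$ uniformly in $\eps$. Thus $(\cX^\eps,\Pi(\cX_t^\eps)(\psi))$ converges in law to $(\rho,\Pi(\rho_t)(\psi))$ for every such $\psi$. This proves the theorem.
\end{proof}

\subsection{Infinite configurations}\label{sec:inf}

Fix $\eps$ and a configuration $\eta$ whose field has finite norm $\|\cdot\|_*$. The bound \eqref{contain} holds uniformly for the truncations $\eta\mathbf 1_{[-L,L]}$. As long as $\|\cX^\eps_t\|_*\le A$, the total rate of the jumps affecting a given finite set of sites is bounded uniformly in $L$. The truncated processes are therefore tight in $D([0,\infty),\mathbb N^\Z)$, and their limit points have no fixed jump times.

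Both $\cX_t^\eps$ and $\Pi(\cX_t^\eps)$ are continuous functions of the configuration in the product topology. So, for each $\eps$, we can choose $L_\eps\ge\eps^{-2}$ along the subsequence defining the infinite system, such that the laws of $(\cX^\eps,\Pi(\cX_t^\eps))$ for the truncated and the infinite system are within Prokhorov distance $\eps$. These truncations still satisfy the hypotheses of Theorem \ref{thm:field}, with the same $\rho_0$. Theorems \ref{thm:field} and \ref{thm:piles} for infinite configurations now follow from the finite case. \qed

\end{document}
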